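# The sharp gain condition for the concavity of minimal $L^2$ integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan, Mi and Yuan proved that minimal $L^2$ integrals on sublevel sets of a plurisubharmonic function are concave when the gain $\mathfrak c$ makes $w(t)=\mathfrak c(t)e^{-t}$ decreasing. We prove concavity under the weaker condition $w(s)\le 2w(t)$ for $t\le s$, and show that this condition is necessary for gains integrable at infinity. We also obtain a remainder term with the best possible constant, which strengthens the known theorem even for decreasing $w$. The concavity and the remainder hold on complete Kähler manifolds and need no lower bound on the weight.

## 1. Setting and results

### 1.1. Notation

Let $M$ be an $n$-dimensional complex manifold and $E$ a holomorphic vector bundle with a measurable Hermitian metric $h$. Let $\psi\in L^1_{\rm loc}(M)$ be plurisubharmonic (psh). Put
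$$\tau=-\psi,\qquad \Omega_t=\{\tau>t\},\qquad \mathcal O_t=H^0(\Omega_t,K_M\otimes E).$$
For an $E$-valued $(n,0)$-form $f$, we regard $|f|_h^2$ as a measure.

Fix $T\in[-\infty,\infty)$ and a Borel function $w:(T,\infty)\to(0,\infty)$. Set
$$\|f\|_t^2=\int_{\Omega_t}|f|_h^2\,w(\tau),\qquad \mathcal H_t=\{f\in\mathcal O_t:\|f\|_t<\infty\},\qquad W(a,b)=\int_a^b w .$$

A *constraint* is a family of convex sets $\mathcal C_t\subset\mathcal O_t$, $t\ge T$, with the following property.

**(C)** If $f\in\mathcal C_t$, $g\in\mathcal O_s$, and $\int_{\Omega_R}|f-g|_h^2<\infty$ for some real $R\ge\max(s,t)$, then $g\in\mathcal C_s$.

The *minimal $L^2$ integral* is the decreasing function
$$G(t)=\inf\{\|f\|_t^2:f\in\mathcal C_t\}.$$
We say that $G$ is *concave* if it is a concave function of $x=\int_{T_1}^t w$, where $T_1>T$ is fixed.

### 1.2. Previously known results

Concavity was discovered by Guan [G]. Gains were treated by Guan–Mi [GM] and Guan–Yuan [GY], and modules at boundary points by Bao–Guan–Yuan [BGY]. The most general statements I know are Guan–Mi–Yuan's theorem [GMY2, Theorem 1.2] and its extension to singular Nakano semipositive vector bundles [GMY5].

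The data in [GMY2] are a manifold $M_0$, psh functions $\psi_0$ and $\varphi_\alpha+\psi_0$, a holomorphic function $g_0$, and a gain $\mathfrak c$. In our notation,
$$M=M_0\setminus\{g_0=0\},\quad \psi=\psi_0-2\log|g_0|,\quad h=e^{-\varphi_\alpha-\psi},\quad w=\mathfrak c(t)e^{-t}.$$
The set $\mathcal C_t$ consists of the forms with prescribed germs modulo given modules $J_{z_0}$. It satisfies (C), because $J_{z_0}$ contains all germs that are square integrable for $h$.

Both papers prove concavity under three assumptions:

- **(a)** $M_0$ is weakly pseudoconvex Kähler outside the union of an $L^2$-negligible closed set and an analytic set $Z$.
- **(b)** $w$ is decreasing.
- **(c)** The weight $h\,w(\tau)$ satisfies a local positive lower bound away from a closed subset of $Z\cap\{\psi=-\infty\}$.

The optimal extension theorem of Guan–Zhou [GZ] allows some non-monotone $w$. To my knowledge, all previous concavity theorems assume (b).

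### 1.3. The geometric hypothesis

A closed null set $X$ is *negligible* if $L^2$ holomorphic functions extend locally across it. We assume:

**(H)** The metric $h$ is locally bounded below on $M$ by continuous metrics. For some negligible $X$, the set $M\setminus X$ is the union of an increasing sequence of open sets $Y$. Each $Y$ carries a complete Kähler metric $\omega$, a continuous metric $\hat h$ on $E|_Y$, an exhaustion by open sets $D_k\Subset Y$, and $C^2$ metrics $h_k$ near $\overline{D_k}$, such that almost everywhere
$$\hat h\le h_k\le h,\qquad h_k\to h,\qquad i\Theta_{h_k}\ge_{\rm Nak}-\lambda_k\,\omega\otimes{\rm Id}.$$
Here the measurable functions $\lambda_k\ge0$ on $D_k$ are uniformly bounded and tend to $0$ a.e.

We check in §2 that (H) holds in both of the following cases.

- **(H1)** $M\setminus X$ admits a complete Kähler metric, and $h=h_0e^{-\varphi}$ with $h_0$ smooth and Nakano semipositive and $\varphi$ psh.
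- **(H2)** $M\setminus X$ is weakly pseudoconvex Kähler, and $h$ is singular Nakano semipositive in the sense of [GMY5].

These contain the settings of [GMY2] and [GMY5], respectively.

### 1.4. New results

Define
$$\kappa=\kappa(w)=\sup_{T<t\le s}\frac{w(s)}{w(t)}\in[1,\infty].$$
Assumption (b) says that $\kappa=1$. We have $\kappa\le2$ exactly when $w=w_*m$, with $w_*$ positive and decreasing and $m$ an arbitrary Borel function with values in $[1,2]$. Indeed, one can take $w_*(t)=\inf_{(T,t]}w$.

If $t>T$ and $1/w$ is locally bounded, Lemma 4 below shows that $\mathcal H_t$ is a Hilbert space. Let $\mathcal A_t$ be the closure of $\mathcal C_t\cap\mathcal H_t$ in it. If $G(t)<\infty$, let $F_t$ be the element of least norm in $\mathcal A_t$. Thus $G(t)=\|F_t\|_t^2$.

**Theorem 1.** *Assume (H), $\kappa\le2$, and $G\not\equiv\infty$. Then $G$ is finite and continuous on $(T,\infty)$, and $G(t)\to0$ as $t\to\infty$. For all $T<a<b<c$,*
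$$\frac{G(b)-G(c)}{W(b,c)}-\frac{G(a)-G(b)}{W(a,b)}\ \ge\ \Big(1-\frac\kappa2\Big)\frac{\|F_a-F_b\|_b^2}{W(a,b)}.\tag{1}$$
*In particular, $G$ is concave.*

*If moreover $\mathcal C_t\cap\mathcal H_t$ is closed for every $t>T$, then $G(T)=\lim_{t\downarrow T}G(t)$.*

Closedness is used only for the endpoint statement. In the setting of [GMY2] with (c), it follows from [GMY2, Lemma 3.2], applied to the equivalent weight $w_*$. That lemma says that a bounded sequence of admissible forms has a subsequence converging locally uniformly to an admissible form. So Theorem 1 contains all of [GMY2, Theorem 1.2].

**Theorem 2.** *Let $w$ and $1/w$ be locally bounded, and let $w$ be integrable near $+\infty$. Consider*
$$M=\mathbb C,\qquad E\text{ the trivial line bundle},\qquad h=\frac1{2|z|^2},\qquad \mathcal C_t=\{f\,dz:f(0)=1\}.$$
*Suppose that (1) holds with a constant $\Gamma\in\mathbb R$ in place of $1-\kappa/2$, for every subharmonic $\psi$ that is continuous on $\mathbb C^*$, has $\psi(0)=-\infty$, and has $G$ finite on $(T,\infty)$. Then*
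$$\Gamma\le1-\frac{w(s_0)}{2w(b)}\qquad\text{for all Lebesgue points } b<s_0 \text{ of } w.$$

These examples satisfy every hypothesis of [GMY2] except possibly (b). Since $\Gamma=0$ expresses concavity, the two theorems give a characterization.

**Corollary 3.** *Let $w>0$ be continuous and integrable near $+\infty$. Every finite minimal $L^2$ integral under (H) is concave if and only if*
$$w(s)\le2w(t)\qquad\text{for all }T<t\le s.$$
*For each such $w$, the constant $1-\kappa/2$ in (1) is the best possible.*

For the Borel gains of Theorem 2, the same condition is necessary outside a null set.

If $W(b,\infty)<\infty$, letting $c\to\infty$ in (1) gives
$$G(a)+\Big(1-\frac\kappa2\Big)\|F_a-F_b\|_b^2\le\frac{W(a,\infty)}{W(b,\infty)}\,G(b).$$
For $w=e^{-t}$, this adds the term $\frac12\|F_a-F_b\|_b^2$ to the optimal estimate $G(a)\le e^{b-a}G(b)$ of [G, XZ]. For $\kappa<2$, inequality (1) also quantifies the fact, known for $\kappa=1$ [GMY2, BGY8], that linearity of $G$ on an interval forces the minimizers to agree.

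**Method.** The twisted estimate with an ODE is due to Błocki [B] and Guan–Zhou [GZ]. The comparison across a thin shell is Guan's [G]. Approximate solutions of $\bar\partial$ follow Demailly [D82, D00]; see also [C] for singular weights on complete Kähler domains. The main new observation is that the weight can be doubled in the region where the twisting function is constant (Proposition 5).

## 2. Preliminaries

We use three standard results.

**(R)** (Demailly; see [BK].) Let $v$ be a locally bounded psh function on a Hermitian manifold $(Y,\omega)$, and let $D\Subset Y$. There are smooth functions $v_j\downarrow v$ near $\overline D$ with $i\partial\bar\partial v_j\ge-\varepsilon_j\omega$ and $\varepsilon_j\to0$. If $\Phi>v$ is continuous, compactness gives $v_j<\Phi$ on $\overline D$ for large $j$.

**(K)** [D82] A weakly pseudoconvex Kähler manifold admits a complete Kähler metric. On a complete manifold there are compactly supported smooth functions $0\le\zeta\le1$ that equal $1$ on a given compact set and have arbitrarily small gradient.

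**(T)** [D00] Consider a bundle with a $C^2$ metric of curvature $\Theta$ over a Kähler manifold. For smooth functions $\eta,\mu>0$ and every smooth compactly supported bundle-valued $(n,1)$-form $\beta$,
$$\big\langle[\eta\, i\Theta-i\partial\bar\partial\eta-\mu^{-1}i\partial\eta\wedge\bar\partial\eta,\Lambda]\beta,\beta\big\rangle\le\|(\eta+\mu)^{1/2}\bar\partial^*\beta\|^2+\|\eta^{1/2}\bar\partial\beta\|^2 .$$
By Friedrichs' lemma, this extends to compactly supported $\beta$ with $\beta,\bar\partial\beta,\bar\partial^*\beta\in L^2$.

*(H1) implies (H).* Take $Y=M\setminus X$, any exhaustion $D_k$, and a continuous $\Phi>\max(\varphi,0)$. By (R), choose smooth $\varphi_k$ near $\overline{D_k}$ such that on $D_k$
$$\max(\varphi,-k)\le\varphi_k\le\Phi,\qquad i\partial\bar\partial\varphi_k\ge-\omega/k,\qquad \|\varphi_k-\max(\varphi,-k)\|_{L^1(D_k)}\le2^{-k}.$$
Put $h_k=h_0e^{-\varphi_k}$ and $\hat h=h_0e^{-\Phi}$.

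*(H2) implies (H).* Let $Y$ run through the sublevel sets of a smooth psh exhaustion. By (K), each has a complete Kähler metric dominating a fixed Kähler metric of $M\setminus X$. The definition in [GMY5] supplies, near $\overline Y$, increasing $C^2$ metrics $h_k\to h$ a.e., with curvature errors $\lambda_k$ as in (H). Take $\hat h=h_1$. The same definition gives the local lower bound for $h$ on $M$.

Removing $\{g_0=0\}$, as in §1.2, preserves weak pseudoconvexity: add $|g_0|^{-2}$ to the exhaustion. It also preserves the existence of a complete Kähler metric: add $i\partial\bar\partial|g_0|^{-2}$ to the metric.

The following lemma replaces assumption (c).

**Lemma 4.** *Let $h_0$ be a continuous metric on $E$, let $K\subset M$ be compact, and let $b\in\mathbb R$. There are constants $R,C$ such that*
$$\int_{K\cap\Omega_b}|f|^2_{h_0}\le C\int_{\Omega_b\setminus\Omega_R}|f|_h^2\qquad\text{for all }f\in\mathcal O_b .$$

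*Proof.* The statement is local and $h$ is locally bounded below. So we may work with functions and Lebesgue measure on the ball $B_4\subset\mathbb C^n$, with $B_1$ in place of $K$. After subtracting a constant, $\psi\le0$ on $B_4$. Put
$$d(z)=\min\{1,\operatorname{dist}(z,B_4\setminus\Omega_b)\}.$$

Fix $z\in B_1\cap\Omega_b$ and write $d=d(z)$. The mean of $|\psi|$ over $B(z,d)$ is bounded independently of $z$. If $d=1$, this holds because $\psi\in L^1(B_2)$. If $d<1$, choose $x\notin\Omega_b$ with $|x-z|=d$. By the submean inequality, the mean of $|\psi|$ over $B(x,2d)\supset B(z,d)$ is at most $-\psi(x)\le b$.

For subharmonic functions, the Riesz decomposition gives $\|v\|_{W^{1,1}(B_{1/2})}\le C_n\|v\|_{L^1(B_1)}$. Apply this to $v(y)=\psi(z+d\,y)$, and set
$$V(y)=\int_0^{2\pi}(|v|+|\nabla v|)(e^{i\vartheta}y)\,d\vartheta .$$
Then $\int_{B_{1/2}}V\le C_1$, independently of $z$. Also $|v|\le V$ a.e. on $B_{1/2}$. For smooth $v$ this is the fundamental theorem of calculus on circles, and the general case follows by mollification.

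Take $R=2C_1/|B_{1/2}|$. The set $A=\{y\in B_{1/2}:V(y)\le R\}$ is invariant under $y\mapsto e^{i\vartheta}y$ and has at least half the volume of $B_{1/2}$. Moreover $v\ge-R$ a.e. on $A$. The submean inequality on circles therefore gives
$$|f(z)|^2\le\frac1{|A|}\int_A|f(z+d\,y)|^2\le \frac{C}{d(z)^{2n}}\int_{B(z,d(z)/2)\setminus\Omega_R}|f|^2 .$$
The function $d$ is $1$-Lipschitz, so $|x-z|<d(z)/2$ implies $d(z)/2\le d(x)\le 3d(z)/2$. Integrating in $z$ and applying Fubini's theorem proves the lemma. ∎

## 3. The $L^2$ estimate

**Proposition 5.** *Assume (H), and let $a<b<c$ be real. Suppose that:*

- *$\rho>0$ is Borel on $(a,\infty)$, both $\rho$ and $1/\rho$ are bounded, and $\rho(s)\le2\rho(t)$ for $t\le s$;*
- *$\gamma\ge0$ is a bounded Borel function vanishing outside $(b,c)$, and $\chi(t)=\int_{-\infty}^t\gamma$;*
- *$f\in\mathcal O_b$ satisfies $\int_{\Omega_b\setminus\Omega_R}|f|_h^2<\infty$ for every $R$.*

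*Then there is $F\in\mathcal O_a$ with*
$$\int_{\Omega_a}|F-\chi(\tau)f|_h^2\,\rho(\tau)\le\chi(c)\Big(\int_a^c\rho\Big)\int_{\Omega_b}\gamma(\tau)|f|_h^2 .\tag{2}$$

*Proof.* Extend $f$ by zero outside $\Omega_b$. By Lemma 4, $f\in L^2_{\rm loc}(M)$.

**Step 1: reduction to smooth functions.** The conclusion is preserved under pointwise limits of pairs $(\rho_j,\gamma_j)$, provided $\rho_j$, $1/\rho_j$ and $\gamma_j$ are uniformly bounded. Indeed, the corresponding $F_j$ are bounded in $L^2_{\rm loc}$, so Montel's theorem applies. Then use Fatou's lemma on the left of (2) and dominated convergence on the right.

Write $\rho=\rho_*m$ with $\rho_*$ decreasing and $1\le m\le2$. The function $\rho_*$ is a pointwise limit of smooth decreasing functions that have the same bounds and are constant near $+\infty$. To see this, interpolate linearly on increasing finite sets whose union is dense and contains all discontinuities, and then mollify.

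The Borel functions with values in a given compact interval form the smallest class that contains the continuous ones and is closed under pointwise sequential limits. Apply this first to $m$ and then to $\gamma$.

Using also homogeneity in $\gamma$, we may thus assume that $\rho$ is smooth on $[a,\infty)$ and constant on some $[R_0,\infty)$ with $R_0>c$, and that $\gamma\in C_c^\infty((b,c))$ has integral $1$.

**Step 2: the twisting functions.** Let $\theta=1-\chi$ and $\delta>0$. For $t\ge a$, put
$$U(t)=\delta+\int_a^t\theta\rho,\qquad S(t)=\frac{\delta^2}{4\rho(a)}+\int_a^t\theta U,\qquad\eta=\frac SU .$$
The hypothesis on $\rho$ gives the key inequality
$$\rho(t)S(t)\le\frac{\delta^2}2+2\int_a^t\theta\rho\,U=U(t)^2-\frac{\delta^2}2<U(t)^2.\tag{3}$$

We have $\eta'(a)=3/4$. Extend $\eta$ smoothly to $\mathbb R$ so that $\eta>0$ and $0<\eta'\le7/8$ on $(-\infty,a]$. On that half-line define
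$$S(t)=S(a)\exp\int_a^t\frac1\eta,\qquad U=S'=\frac S\eta,\qquad\rho=U'=\frac{S(1-\eta')}{\eta^2}.$$
The same formulas hold on $[a,b]$, so the extended functions are smooth and positive. On all of $\mathbb R$,
$$U'=\theta\rho,\qquad(\eta U)'=\theta U,\qquad U\le\delta+\int_a^c\rho .$$

Put $\mu=U/\rho-\eta$. It is positive: use (3) for $t\ge a$, and $U/\rho=\eta/(1-\eta')$ for $t\le a$. The function $\eta+\mu=U/\rho$ is bounded on $\mathbb R$. All these functions are constant on $[R_0,\infty)$.

With $\ell=-\log U$, we have $\eta'-\eta\ell'=\theta$ and $\eta'=-\mu\ell'$. Differentiating the first identity and using the second gives $\eta\ell''-\eta''-\eta'^2/\mu=\gamma$. Hence, for any smooth real function $v$, with all functions evaluated at $-v$,
$$\eta\, i\partial\bar\partial\ell-i\partial\bar\partial\eta-\mu^{-1}i\partial\eta\wedge\bar\partial\eta=\theta\, i\partial\bar\partial v+\gamma\, i\partial v\wedge\bar\partial v .\tag{4}$$

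**Step 3: approximation.** Fix one of the sets $Y$ in (H). Below, $C$ denotes constants independent of $k$. By (K), choose $\zeta_k\in C_c^\infty(Y)$ with
$$0\le\zeta_k\le1,\qquad|d\zeta_k|_\omega\le\frac1k,\qquad\int_Y(1-\zeta_k)^2\gamma(\tau)|f|_h^2\le k^{-3}.$$
After passing to a subsequence of $(D_k,h_k,\lambda_k)$, we may assume $\operatorname{supp}\zeta_k\subset D_k$.

Let $\psi^*=\max(\psi,-R_0)$. Replacing $\psi$ by $\psi^*$ does not change $\chi(\tau)$, $\gamma(\tau)$, $\rho(\tau)$ or $U(\tau)$. Fix a continuous function $\Phi>\psi^*$ on $Y$. By (R), choose smooth $\psi_k=-\tau_k\ge\psi^*$ near $\overline{D_k}$ such that on $\overline{D_k}$
$$\psi_k\le\Phi,\qquad i\partial\bar\partial\psi_k\ge-\min(1/k,e^{-\Phi})\,\omega,$$
and
$$\|\psi_k-\psi^*\|_{L^1(D_k)}\le2^{-k},\qquad\int_{D_k}|\gamma(\tau_k)-\gamma(\tau)|\,|f|^2_{h_k}\le k^{-3}.$$
The last condition can be met by dominated convergence, since $f\in L^2_{\rm loc}$. Note that $\tau_k\le\tau$ and $\psi_k\to\psi^*$ a.e.

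To control $\bar\partial\psi_k$, we change the Kähler metric. Put
$$\omega_k=\omega+\frac1k\big(\omega+i\partial\bar\partial e^{\psi_k}\big)\ \ge\ \omega+\frac{e^{-R_0}}k\,i\partial\psi_k\wedge\bar\partial\psi_k .$$
Then $|\bar\partial\psi_k|^2_{\omega_k}\le Ck$. The forms $\omega_k-\omega$ are semipositive and tend to $0$ as currents, hence in $L^1_{\rm loc}$.

Let $\|\cdot\|_{(k)}$ be the $L^2$ norm on $D_k$ for $\omega_k$ and the metric $U(\tau_k)h_k$. The form $\chi(\tau_k)f$ is smooth near $\overline{D_k}$, because $\operatorname{supp}\chi(\tau_k)\subset\Omega_b$. Put
$$v_k=\bar\partial(\chi(\tau_k)f)=-\gamma(\tau_k)\,\bar\partial\psi_k\wedge f,\qquad A_k=\int_{D_k}(\gamma U)(\tau_k)|f|^2_{h_k}.$$
Our choices give
$$\|(1-\zeta_k)v_k\|_{(k)}\le\frac Ck,\qquad\limsup A_k\le A:=\Big(\delta+\int_a^c\rho\Big)\int_{\Omega_b}\gamma(\tau)|f|_h^2 .\tag{5}$$

**Step 4: approximate solutions.** In this step, the functions of Step 2 are evaluated at $\tau_k$. Let $\nu_k=\eta\lambda_k+1/k$. These functions are uniformly bounded and tend to $0$ a.e.

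By (4), the twisted curvature in (T) is at least $(\gamma\, i\partial\psi_k\wedge\bar\partial\psi_k-\nu_k\omega_k)\otimes{\rm Id}$ in the sense of Nakano. So (T) and the Cauchy–Schwarz inequality give, for compactly supported $\beta$ as in (T),
$$|\langle v_k,\beta\rangle_{(k)}|^2\le A_k\Big(\|(U/\rho)^{1/2}\bar\partial^*\beta\|_{(k)}^2+\|\eta^{1/2}\bar\partial\beta\|_{(k)}^2+\|\nu_k^{1/2}\beta\|_{(k)}^2\Big).\tag{6}$$

Let $P_k$ be the orthogonal projection onto the $\bar\partial$-closed $L^2$ forms of type $(n,1)$ on $D_k$. For a test form $\alpha$ on $D_k$, we have $\bar\partial P_k\alpha=0$ and $\bar\partial^*P_k\alpha=\bar\partial^*\alpha$ in the sense of distributions. Since $v_k$ is closed,
$$\langle v_k,\alpha\rangle_{(k)}=\langle v_k,\zeta_kP_k\alpha\rangle_{(k)}+\langle(1-\zeta_k)v_k,P_k\alpha\rangle_{(k)} .$$
Apply (6) to the first term and (5) to the second. Since $|d\zeta_k|_{\omega_k}\le1/k$, we get
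$$|\langle v_k,\alpha\rangle_{(k)}|\le A_k^{1/2}\|(U/\rho)^{1/2}\bar\partial^*\alpha\|_{(k)}+\frac Ck\|\alpha\|_{(k)}+C\|\nu_k^{1/2}P_k\alpha\|_{(k)} .$$
The Hahn–Banach theorem now yields
$$v_k=\bar\partial u_k+p_k,\qquad p_k=e_k+P_k(\nu_k^{1/2}q_k),$$
where
$$\int_{D_k}|u_k|^2_{h_k}\rho(\tau_k)\le A_k,\qquad\|e_k\|_{(k)}\le \frac Ck,\qquad\|q_k\|_{(k)}\le C .$$
Thus $p_k=v_k-\bar\partial u_k$ is closed and $\|p_k\|_{(k)}\le C$. For every closed $L^2$ form $\beta$ on $D_k$,
$$|\langle p_k,\beta\rangle_{(k)}|\le\frac Ck\|\beta\|_{(k)}+C\|\nu_k^{1/2}\beta\|_{(k)} .\tag{7}$$

**Step 5: the error disappears.** Pass to a subsequence along which $\omega_k\to\omega$ a.e. Using $\omega$ and $\hat h$ as reference metrics, write
$$\|\beta\|_{(k)}^2=\int_{D_k}\langle H_k\beta,\beta\rangle\,dV_\omega$$
for $(n,1)$-forms. Let $H$ be the corresponding endomorphism for $\omega$ and $U(\tau)h$, and let $\|\cdot\|_*$ be the resulting norm on $Y$.

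For $(n,1)$-forms, changing $\omega$ to $\omega_k$ multiplies the density of the $j$-th component by the reciprocal of the $j$-th eigenvalue of $\omega_k$ relative to $\omega$. These eigenvalues are at least $1$, and $U$ is increasing. Hence
$$H_k\le H,\qquad H_k\to H\ \text{a.e.},\qquad|H_k^{-1}|\le C_K\operatorname{tr}_\omega\omega_k\ \text{ on each compact }K\subset Y .$$
The traces converge in $L^1_{\rm loc}$. By Vitali's theorem, $H_k^{-1/2}\to H^{-1/2}$ in $L^2_{\rm loc}$.

Extend $H_k^{1/2}p_k$ by zero, and take a subsequence converging weakly in $L^2(Y)$ to some $y$. Then $p_k\to p:=H^{-1/2}y$ as distributions. So $p$ is closed and $\|p\|_*=\|y\|_{L^2}<\infty$.

By dominated convergence, $1_{D_k}H_k^{1/2}p\to y$ strongly in $L^2(Y)$. Taking $\beta=p$ in (7) gives
$$\|y\|_{L^2}^2=\lim|\langle p_k,p\rangle_{(k)}|\le\lim\Big(\frac Ck\|p\|_*+C\|1_{D_k}\nu_k^{1/2}p\|_*\Big)=0 .$$
Thus $p_k\to0$ as distributions.

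The metrics $\rho(\tau_k)h_k$ are locally uniformly bounded below and converge a.e. to $\rho(\tau)h$. The same weak compactness argument gives a distributional limit $u$ of a subsequence of $u_k$, with $\int_Y|u|_h^2\rho(\tau)\le A$. Also $\chi(\tau_k)f\to\chi(\tau)f$ in $L^2_{\rm loc}$. Therefore $F_Y=\chi(\tau)f-u$ is holomorphic on $Y$, and
$$\int_Y|F_Y-\chi(\tau)f|_h^2\,\rho(\tau)\le A .$$

**Step 6: conclusion.** The metric $\rho(\tau)h$ is locally bounded below on $M$, and $f\in L^2_{\rm loc}(M)$. Let $Y$ increase to $M\setminus X$. Montel's theorem and Fatou's lemma give a holomorphic form on $M\setminus X$ with the same estimate. It lies in $L^2_{\rm loc}(M)$, so it extends across $X$. Restrict it to $\Omega_a$ and let $\delta\to0$ by the same argument. This gives (2). ∎

## 4. Proof of Theorem 1

Since $\kappa\le2$, both $w$ and $1/w$ are locally bounded. For $t>T$, Lemma 4 shows that convergence in $\mathcal H_t$ implies locally uniform convergence on $\Omega_t$. Put
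$$I_t=\Big\{g\in\mathcal O_t:\int_{\Omega_t}|g|_h^2<\infty\Big\}.$$
As $w\le2w(t)$ on $(t,\infty)$, we have $I_t\subset\mathcal H_t$. By (C), $\mathcal A_t+I_t\subset\mathcal A_t$. Hence $F_t\perp I_t$ whenever $G(t)<\infty$. Also, restriction maps $\mathcal A_t$ into $\mathcal A_s$ for $s>t$.

**Extension.** Fix $T<a<b<c$. Let $\sigma=2/\kappa\ge1$, and define the norm
$$[u]^2=\|u\|_a^2+(\sigma-1)\|u\|_c^2 .$$
We apply Proposition 5 with
$$\rho=w\ \text{ on }(a,c],\qquad\rho=2\inf_{(a,c]}w\ \text{ on }(c,\infty),\qquad\gamma=\frac{w\,1_{(b,c)}}{W(b,c)} .$$
Its hypotheses hold, and $\rho\ge\sigma w$ on $(c,\infty)$. So for each $f\in\mathcal H_b$ there is $\tilde f\in\mathcal O_a$ with
$$[\tilde f-\chi(\tau)f]^2\le\int_{\Omega_a}|\tilde f-\chi(\tau)f|_h^2\rho(\tau)\le\frac{W(a,c)}{W(b,c)}\big(\|f\|_b^2-\|f\|_c^2\big).\tag{8}$$
It follows that $\|\tilde f\|_a\le C\|f\|_b$, with $C$ independent of $f$. Since $\rho$ is bounded below and $\chi=1$ on $[c,\infty)$, we also have $\tilde f-f\in I_b$.

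If $f\in\mathcal C_b$, then $\tilde f\in\mathcal C_a$ by (C). Hence $G$ is finite on $(T,\infty)$. Dominated convergence gives $G(t)\to0$ as $t\to\infty$, because $\{\psi=-\infty\}$ is a null set.

**The basic inequality.** Let $F$ be the extension of $F_b$ given by (8). We claim that $F\in\mathcal A_a$. Choose $f_j\in\mathcal C_b\cap\mathcal H_b$ with $g_j=f_j-F_b\to0$. Then $F+\tilde g_j\in\mathcal C_a$ by (C), and $\tilde g_j\to0$ in $\mathcal H_a$. This proves the claim.

Convexity of $\mathcal A_a$ and the orthogonality $F_b\perp I_b$ give, respectively,
$$\|F\|_a^2\ge G(a)+\|F-F_a\|_a^2,\qquad\|F\|_a^2=G(b)+\|F-1_{\Omega_b}F_b\|_a^2 .$$
In any Hilbert space,
$$\|x\|^2+(\sigma-1)\|y\|^2\ge(1-1/\sigma)\|x-y\|^2.$$
Apply this in $\mathcal H_c$ to $x=F-F_a$ and $y=F-F_b$. Combining the three relations gives
$$G(a)-G(b)+\Big(1-\frac\kappa2\Big)\|F_a-F_b\|_c^2\le[F-1_{\Omega_b}F_b]^2 .$$

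The form $(1_{\Omega_b}-\chi(\tau))F_b$ vanishes outside $\Omega_b\setminus\Omega_c$, so
$$[(1_{\Omega_b}-\chi(\tau))F_b]^2\le\|F_b\|_b^2-\|F_b\|_c^2\le G(b)-G(c).$$
By (8) and the triangle inequality,
$$[F-1_{\Omega_b}F_b]^2\le\Big(\sqrt{W(a,c)}+\sqrt{W(b,c)}\Big)^2\,\frac{G(b)-G(c)}{W(b,c)} .$$
Letting $c\downarrow b$, we obtain
$$G(a)-G(b)+\Big(1-\frac\kappa2\Big)\|F_a-F_b\|_b^2\le W(a,b)\,p(b),\qquad p(b):=\liminf_{c\downarrow b}\frac{G(b)-G(c)}{W(b,c)} .\tag{9}$$

**Continuity and concavity.** Regard $G$ and $p$ as functions of $x=\int_{T_1}^tw$. By (9),
$$G(x_1)-G(x)\le(x-x_1)\,p(x)\qquad(x_1<x).\tag{10}$$
Since $G$ is finite and monotone, $p=-G'$ a.e., and $p$ is locally integrable. If $G$ had a jump of size $J>0$ at $x_*$, then (10) would give $p(x)\ge J/(x-x_*)$ for $x>x_*$. This is not locally integrable, so $G$ is continuous.

Let $l$ be the affine function that agrees with $G$ at $x_1<x_2$. Suppose that $G-l$ has a negative minimum on $[x_1,x_2]$, attained at $x$. Then $p(x)\le-l'$, and (10) gives
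$$0=(G-l)(x_1)\le(G-l)(x)<0,$$
a contradiction. So $G$ is concave.

Concavity gives $p(b)\le(G(b)-G(c))/W(b,c)$ for every $c>b$. Substituting this into (9) proves (1).

**The endpoint.** By monotonicity, we may assume that $\lim_{t\downarrow T}G(t)$ is finite. Then, for some sequence $t_j\downarrow T$, the forms $F_{t_j}$ converge locally uniformly to some $F\in\mathcal O_T$. They also converge weakly in each $\mathcal H_b$, $b>T$. Under the closedness assumption, $F|_{\Omega_b}\in\mathcal A_b\subset\mathcal C_b$, so $F\in\mathcal C_T$ by (C). Fatou's lemma gives $G(T)\le\lim_{t\downarrow T}G(t)$, and monotonicity gives the reverse inequality. ∎

## 5. Proof of Theorem 2

Fix Lebesgue points $b<s_0$ of $w$, and a number $L\ge1$.

**A radial function.** Let $q(x)=2x+e^{-x}-1$, and put
$$\xi(t)=\frac{b-t}L-L\,q\big((t-s_0)_+\big),\qquad r(t)=e^{\xi(t)/2}.$$
The function $\xi$ is a concave, decreasing, bi-Lipschitz bijection of $\mathbb R$. On $(s_0,\infty)$ it is smooth, with $\xi''<0$. So
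$$\psi_0(z)=-\xi^{-1}(\log|z|^2)$$
is subharmonic on $\mathbb C$. It is smooth and strictly subharmonic on $0<|z|<r(s_0)$.

**A perturbation.** Since $w$ is positive and integrable on $(s_0,\infty)$, it is not a.e. constant there. Choose a real function $\phi\in C_c^\infty((s_0,\infty))$ with
$$\beta_0:=-\pi\int w\,\phi'\ne0 .$$
For small $\varepsilon$, put $r_\varepsilon(s,\vartheta)=r(s)+\varepsilon\phi(s)\cos\vartheta$, and define
$$\psi_\varepsilon\big(r_\varepsilon(s,\vartheta)e^{i\vartheta}\big)=-s,\qquad\psi_\varepsilon(0)=-\infty.$$
The difference $\psi_\varepsilon-\psi_0$ is supported in a fixed compact annulus inside $0<|z|<r(s_0)$, and it tends to $0$ in $C^2$. Thus $\psi_\varepsilon$ is subharmonic for small $\varepsilon$.

From now on, $T<t<s_0$. Then $\Omega_t$ is the disc of radius $r(t)$ for every small $\varepsilon$. Identifying $f\,dz$ with $f$, the inner product of $\mathcal H_t$ is
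$$Q_{\varepsilon,t}(f,g)=-\int_t^\infty\!\!\int_0^{2\pi}(f\bar g)(r_\varepsilon e^{i\vartheta})\,w(s)\,\partial_s\log r_\varepsilon\;d\vartheta\,ds .$$
Cauchy estimates near the annulus show that $Q_{\varepsilon,t}=Q_{0,t}+O(\varepsilon)$ as bounded forms. Since $\xi'$ is bounded, $Q_{\varepsilon,t}(1,1)<\infty$, so $G$ is finite. Moreover,
$$Q_{\varepsilon,t}(1,1)-Q_{\varepsilon,t'}(1,1)=\frac\pi LW(t,t')\qquad(t<t'<s_0).\tag{11}$$

The monomials are orthogonal for $Q_{0,t}$. Hence $g'(0)=Q_{0,t}(g,z)/N(t)$, where
$$N(t)=Q_{0,t}(z,z)=\pi\int_t^\infty w\,e^\xi|\xi'| .$$

**The minimizers.** Let $g\in\mathcal H_t$ with $g(0)=0$, and let $P$ be a primitive of $g(z)/z$. With $\zeta=e^{i\vartheta}$,
$$r_\varepsilon e^{i\vartheta}=\tfrac12\varepsilon\phi+r\zeta+\tfrac12\varepsilon\phi\,\zeta^2 .$$
The mean value property gives $\int_0^{2\pi}P(r_\varepsilon e^{i\vartheta})\,d\vartheta=2\pi P(\varepsilon\phi/2)$. Therefore
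$$Q_{\varepsilon,t}(g,1)=-2\pi\int_t^\infty w(s)\,\partial_s\big[P(\varepsilon\phi(s)/2)\big]\,ds=\varepsilon\beta_0\,g'(0)+O(\varepsilon^2\|g\|_t).$$

The minimizer $F_t=1+g_t$ is characterized by $Q_{\varepsilon,t}(g,g_t)=-Q_{\varepsilon,t}(g,1)$ for all such $g$. It follows that
$$F_t=1-\frac{\varepsilon\beta_0z}{N(t)}+O(\varepsilon^2)\ \text{ in }\mathcal H_t,\qquad G(t)=Q_{\varepsilon,t}(1,1)-\frac{\varepsilon^2\beta_0^2}{N(t)}+O(\varepsilon^3).\tag{12}$$

**Testing the inequality.** Take $T<a<b<c<s_0$, and insert (11) and (12) into the assumed inequality. Divide by $\varepsilon^2\beta_0^2$ and let $\varepsilon\to0$. This gives
$$\frac{N(c)^{-1}-N(b)^{-1}}{W(b,c)}-\frac{N(b)^{-1}-N(a)^{-1}}{W(a,b)}\ge\Gamma\,\frac{\big(N(b)^{-1}-N(a)^{-1}\big)^2N(b)}{W(a,b)} .$$

Write $N=N(b)$ and
$$D=N(a)-N(b)=\frac\pi L\int_a^bw(s)e^{(b-s)/L}\,ds.$$
As $c\downarrow b$, the first quotient tends to $\pi/(LN^2)$. Multiplying by $W(a,b)N^2/D^2$ and rearranging, we get
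$$\frac1{N+D}-\frac{D-\pi W(a,b)/L}{D^2}\ge\frac{\Gamma N}{(N+D)^2}.$$
Since $b$ is a Lebesgue point, as $a\uparrow b$ we have
$$D\sim\frac{\pi w(b)(b-a)}L,\qquad D-\frac\pi LW(a,b)\sim\frac{\pi w(b)(b-a)^2}{2L^2}.$$
Consequently,
$$\Gamma\le1-\frac{N(b)}{2\pi w(b)} .\tag{13}$$

Finally, let $L\to\infty$. The function $e^\xi|\xi'|$ is a probability density on $(b,\infty)$. It is at most $1/L$ on $(b,s_0)$ and at most $3Le^{-L(s-s_0)}$ on $(s_0,\infty)$. Since $s_0$ is a Lebesgue point and $w\in L^1(b,\infty)$, it follows that $N(b)\to\pi w(s_0)$. Then (13) gives $\Gamma\le1-w(s_0)/(2w(b))$. ∎
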